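\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,textheight=25cm,textwidth=16cm,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Roman{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\cat}{\mathscr C}
\newcommand{\VV}{\mathscr V}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Op}{\mathcal O}
\newcommand{\Pop}{\mathcal P}
\newcommand{\cc}{\mathbf c}
\newcommand{\LL}{\mathbf L}
\newcommand{\RR}{\mathbb R}
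\newcommand{\KU}{\mathbf{KU}}
\newcommand{\Is}{\mathsf I}
\newcommand{\Js}{\mathsf J}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\colim}{colim}

\title{Operads in Stable and Unstable Global Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a global model structure on the algebras over any coloured operad in orthogonal spaces or orthogonal spectra, allowing a compact Lie group of symmetries at each colour. We determine exactly which morphisms of such operads induce Quillen equivalences. For orthogonal spaces this extends two theorems of Barrero. For orthogonal spectra, Barrero's criterion remains sufficient and is necessary in arities at most three, but it fails to be necessary in every higher arity. The exact criterion involves the homotopy orbits of geometric fixed points under certain gauge groups.
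\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operad describes a type of algebraic structure. To use it in homotopy theory one needs a model structure on its algebras, and one needs to know when a change of operad leaves the homotopy theory of the algebras unaffected. The answers depend on the ambient category, and above all on how its weak equivalences interact with orbits by symmetric groups.

Global homotopy theory treats the equivariant homotopy theories of all compact Lie groups at once. In Schwede's framework \cite{Sch18}, the unstable theory is modelled by the category $(\Spc,\boxtimes)$ of orthogonal spaces, and the stable theory by the category $(\Spt,\wedge)$ of orthogonal spectra. Barrero \cite[Theorems I and II]{Bar23a} solved both problems for operads with one colour in $\Spc$. The positive global model structure lifts to the algebras over every such operad, and a morphism $g$ induces a Quillen equivalence exactly when each $g_n$ is a $\Sigma_n$-global equivalence.

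\begin{question}
Do these two theorems hold for orthogonal spectra? What becomes of them when the operads have several colours and the algebras carry group actions?
\end{question}

Non-equivariantly, algebras over operads in spectra were studied by Kro \cite{Kro}, Harper \cite{Har}, and Pavlov and Scholbach \cite{PS}. Caviglia and Guti\'errez \cite{CG} characterized the morphisms of $\Sigma$-cofibrant simplicial coloured operads that induce Quillen equivalences. In stable global homotopy theory the commutative operad was treated by Schwede \cite[Section 5.4]{Sch18}, and for finite groups by Hausmann \cite{Hau}. Lenz \cite{Len} developed unstable $G$-global operads for finite groups and the cartesian product. Brink and Lenz \cite[Section 7.1]{BL} recently constructed a $G$-global model structure on orthogonal $G$-spectra for compact Lie groups $G$.

We work with \emph{operads with symmetry groups}. These are coloured operads in which a compact Lie group $G_c$ maps to the unary operations of each colour $c$ (Definition~\ref{def:operad}). Barrero's setting is the case of $\Spc$, one colour and the trivial group. The first of his theorems extends without restriction.

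\begin{thmintro}[Theorem~\ref{thm:model}]\label{thm:I}
Let $\Op$ be any operad with symmetry groups in $\Spc$ or $\Spt$. Then $\Alg(\Op)$ has a cofibrantly generated model structure in which $f$ is a weak equivalence, respectively a fibration, if and only if every $f_c$ is a $G_c$-global equivalence, respectively a positive $G_c$-global fibration. Cofibrations are $h$-cofibrations in each colour.
\end{thmintro}

The second theorem needs a new notion, which we describe here for spectra, one colour and the trivial symmetry group. A homomorphism $\phi\colon K\to\Sigma_n$ makes $\{1,\dots,n\}$ into a $K$-set $\coprod_s K/H_s$. The \emph{gauge group}
\[D(\phi)\cong\prod_s C_K(H_s)\]
is the product of the centralizers of the stabilizers. It acts on this $K$-set by right translations, and hence on the geometric fixed points $\Phi^\phi Z$ of any $\Sigma_n$-spectrum $Z$ at the graph of $\phi$. A morphism $f$ of $\Sigma_n$-spectra is a \emph{gauge equivalence} if the map of homotopy orbits $(\Phi^\phi f)_{hD(\phi)}$ is a stable equivalence for all $K$ and $\phi$. The general case is Definition~\ref{def:gaugeeq}.

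\begin{thmintro}[Theorem~\ref{thm:quillen}]\label{thm:II}
A morphism $g\colon\Op\to\Pop$ of operads with symmetry groups in $\Spc$ or $\Spt$ induces a Quillen equivalence on algebras if and only if
\begin{enumerate}[a)]
\item every component $g_{\cc;d}\colon\Op(\cc;d)\to\Pop(g\cc;gd)$ is a gauge equivalence, and
\item $g$ is dense.
\end{enumerate}
In $\Spc$, condition a) says that every $g_{\cc;d}$ is a $(G_d\times\Aut(\cc))$-global equivalence.
\end{thmintro}

There is no cofibrancy or flatness hypothesis, and $g$ may change both the colours and the groups. Density is a condition on modules over the unary operations, and it is automatic when the colours and groups are unchanged. For trivial groups it reduces to a classical non-equivariant Morita condition (Proposition~\ref{prop:dense}).

A $\Sigma_n$-global equivalence is always a gauge equivalence. For spectra the converse is false, so the literal stable analogue of Barrero's second theorem fails. We determine the arities in which this happens.

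\begin{thmintro}[Propositions~\ref{prop:low} and~\ref{prop:high}]\label{thm:III}
For $n\leq3$, every gauge equivalence of $\Sigma_n$-spectra is a $\Sigma_n$-global equivalence. For each $n\geq4$, there is a morphism $g$ of one-coloured operads in $\Spt$ that induces a Quillen equivalence although $g_n$ is not a $\Sigma_n$-global equivalence.
\end{thmintro}

We give three applications. First, operads themselves carry a model structure whose weak equivalences are the aritywise $\Sigma_n$-global equivalences. Such a structure was called for in \cite[Section 3]{Bar23b}; see also \cite[Remark 4.16]{Bar23a}. Second, Barrero's criterion becomes correct for spectra if one asks for a Quillen equivalence on $G$-global algebras for all $G$. Third, spectra with an action of a global $E_\infty$-operad can be rectified to ultra-commutative ring spectra.

\subsection{Structure of this paper}

Section~\ref{sec:back} fixes the definitions and lists the results that we quote. In Section~\ref{sec:G} we compute the fixed points of the orbit constructions that occur in free algebras, which leads to gauge groups. Theorems~\ref{thm:I} and~\ref{thm:II} are proved in Section~\ref{sec:main}. Section~\ref{sec:app} contains Theorem~\ref{thm:III} and the applications. Appendix~\ref{app}, which depends only on Section~\ref{sec:back}, constructs a monoidal fibrant replacement functor.

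\subsection{Notation and conventions}

Spaces are compactly generated and weak Hausdorff. Groups are compact Lie groups, subgroups are closed, and homomorphisms are continuous. Representations are orthogonal and finite-dimensional. We write $C(\alpha)$ for the centralizer of the image of a homomorphism $\alpha$, and $\LL$ for the category of inner product spaces and linear isometric embeddings. The maps $i_l\colon\partial D^l\to D^l$ and $j_l\colon D^l\to D^l\times[0,1]$ are the usual inclusions.

Throughout, $(\cat,\otimes,\mathbf 1)$ is either $(\Spc,\boxtimes,\ast)$, the \emph{unstable case}, or $(\Spt,\wedge,\mathbb S)$, the \emph{stable case}. In the stable case $X\times T$ means $X\wedge T_+$ for an unbased space $T$, coproducts are wedges, and telescopes are reduced. The functor $\Omega^W$ is $\Map_*(S^W,-)$ in the stable case and the identity in the unstable case. We write $F_V$ for the object of $\cat$ representing evaluation at $V$, so that $F_V\otimes F_W\cong F_{V\oplus W}$.

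The unqualified word \emph{equivalence} means a weak homotopy equivalence of spaces or a non-equivariant stable equivalence of spectra. Homotopy orbits $M_{hD}=(M\times ED)/D$ preserve equivalences. For spaces they also reflect equivalences, since $M_{hD}$ is a bundle over $BD$ with fibre $M$. A map from a compact space to a mapping telescope lands in a finite stage. Hence loop spaces and homotopy fibres commute with telescopes up to equivalence, which we use without comment.

\section{Background}\label{sec:back}

\subsection{Operads}

Suppose given a set of colours and a group $G_c$ for each colour $c$. A \emph{profile} is a finite family $\cc=(c_a)_{a\in A}$ of colours. It determines a bundle
\[B(\cc)=\coprod_{a\in A}G_{c_a}\longrightarrow A.\]
Let $\Aut(\cc)$ be the group of homeomorphisms of $B(\cc)$ that take each fibre to a fibre of the same colour and commute with right translations. Thus $\Aut(\cc)\cong\prod_cG_c\wr\Sigma_{n_c}$, where $n_c$ is the multiplicity of $c$ in $\cc$.

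\begin{defi}\label{def:operad}
An \emph{operad with symmetry groups} is a symmetric coloured operad $\Op$ in $\cat$, together with groups $G_c$ and morphisms of monoids $\mathbf 1\times G_c\to\Op(c;c)$. A morphism $g\colon\Op\to\Pop$ is a morphism of coloured operads together with compatible homomorphisms $g_c\colon G_c\to G_{gc}$. We call $\Op$ \emph{plain} if all $G_c$ are trivial.
\end{defi}

The object $\Op(\cc;d)$ has an action of $G_d\times\Aut(\cc)$, and $g_{\cc;d}\colon\Op(\cc;d)\to\Pop(g\cc;gd)$ is equivariant for this group. Algebras are those of the underlying coloured operad. They forget to the category $\VV$ of families $(X_c)$ in which $X_c$ is a $G_c$-object of $\cat$. This forgetful functor is monadic, with left adjoint
\[(F_\Op X)_d=\coprod_{[\cc]}\Op(\cc;d)\otimes_{\Aut(\cc)}\bigotimes_{a}X_{c_a}.\]
Tensor powers commute with filtered colimits, reflexive coequalizers and geometric realization, so the monad does too. In particular $\Alg(\Op)$ is complete and cocomplete, and its filtered colimits and reflexive coequalizers are computed in $\VV$.

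\subsection{Global homotopy theory}

A nested sequence $(U_i)$ of $K$-representations is \emph{exhaustive} if every $K$-representation embeds in some $U_i$. It is \emph{reduced exhaustive} if all $U_i^K$ vanish and every $U$ with $U^K=0$ embeds in some $U_i$.

\begin{lemm}\label{lem:cofinal}
Let $Y$ be an orthogonal space with a $K$-action. Let $U_i\to U_i'$ be compatible equivariant embeddings between two exhaustive, or two reduced exhaustive, sequences. Then $\tel_iY(U_i)^K\to\tel_iY(U'_i)^K$ is an equivalence.
\end{lemm}

\begin{proof}
Consider a map $D^l\to Y(U_i')^K$ with a lift to $Y(U_i)^K$ on $\partial D^l$. For large $j$ the inclusion $U_i\subset U_j$ extends to an equivariant embedding $U_i'\to U_j$. This extends the lift over $D^l$ in $Y(U_j)^K$. The composite $U_i'\to U_j\to U_j'$ agrees with the inclusion on $U_i$. The space of equivariant embeddings with this property is a product of Stiefel manifolds, and is connected for large $j$. A path in it gives the required homotopy relative to $\partial D^l$.
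\end{proof}

Let $X$ be a $G$-object and $\beta\colon K\to G$ a homomorphism. For a $K$-representation $U$, write $X(U)^\beta$ for the fixed points of the diagonal $K$-action. In the unstable case define the space
\[\Phi^\beta X=\tel_iX(U_i)^\beta\]
using an exhaustive sequence. In the stable case define the orthogonal spectrum
\[(\Phi^\beta X)(W)=\tel_iX(W\oplus U_i)^\beta\]
using a reduced exhaustive sequence. Here the transition maps are the structure maps evaluated at the zero vector. The homotopy groups of this spectrum are the geometric fixed point groups of $\beta^*X$ in the sense of \cite[Section 3.3]{Sch18}. By Lemma~\ref{lem:cofinal} the choice of sequence is immaterial. The group $C(\beta)$ acts on $\Phi^\beta X$. If $G$ is trivial we write $\Phi^KX$.

A morphism $f$ of $G$-objects is a \emph{$G$-global equivalence} if every $\Phi^\beta f$ is an equivalence. For spaces this is Barrero's notion, by \cite[Proposition 3.4]{Bar23a}. For spectra it says that every $\beta^*f$ is a $\underline\pi_*$-isomorphism \cite[Proposition 3.3.10]{Sch18}, which is the definition of \cite{Sch22}.

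\begin{defi}\label{def:fib}
A morphism $f\colon X\to Y$ of $G$-objects is a \emph{positive $G$-global fibration} if the following holds for every $\gamma\colon H\to G$, every faithful $H$-representation $V\neq0$ and every $H$-representation $W$. The map $f(V)^\gamma$ is a Serre fibration, and the square
\[\begin{tikzcd}
X(V)^\gamma\ar[r]\ar[d]&(\Omega^WX(V\oplus W))^\gamma\ar[d]\\
Y(V)^\gamma\ar[r]&(\Omega^WY(V\oplus W))^\gamma
\end{tikzcd}\]
is homotopy cartesian.
\end{defi}

For trivial $G$ these are the fibrations of Schwede's positive global model structures. An \emph{$h$-cofibration} is a morphism with the equivariant homotopy extension property; it is levelwise a closed embedding. We use the following known facts.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} A coproduct of morphisms is a $G$-global equivalence if and only if every summand is one. An objectwise $G$-global equivalence of diagrams induces one on pushouts along $h$-cofibrations, and on colimits of transfinite sequences of $h$-cofibrations. See \cite[Lemmas A.8 and A.11]{Bar23a} and \cite[Theorem III.3.5]{MM}.
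\item\label{G2} Fixed points commute with products, smash products, and pushouts and sequential colimits along closed embeddings \cite[Proposition B.1]{Sch18}. If $X$ is a $(K\times N)$-space on which $N$ acts freely, then $(X/N)^K\cong\coprod_{[\alpha]}X^\alpha/C(\alpha)$, where $\alpha$ runs over the conjugacy classes of homomorphisms $K\to N$ \cite[Proposition B.17]{Sch18}.
\item\label{G3} Let $Z$ be any $G$-object and $V$ a $G$-representation. The canonical morphism $Z\boxtimes F_V\to Z$, respectively $Z\wedge F_V\wedge S^V\to Z$, is a $G$-global equivalence.
\end{enumerate}

For spaces, \ref{G3} holds because $F_V\to\ast$ is a $G$-global equivalence and $\boxtimes$ preserves these \cite[Corollary 3.10]{Bar23a}. For spectra, restrict along $\beta\colon K\to G$. Then $F_V\wedge S^V\to\mathbb S$ is a $\underline\pi_*$-isomorphism of cofibrant $K$-spectra, and smashing with a cofibrant $K$-spectrum preserves all $\underline\pi_*$-isomorphisms \cite[III.4.5 and III.7.3]{MM}. Comparing $Z$ with a cofibrant replacement gives the claim.

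\subsection{Examples of operads with symmetry groups}

\begin{ex}[Algebras with a group action]\label{ex:semi}
Let $\Op$ be a one-coloured operad in $G$-objects. Its algebras in $G$-objects are the algebras over the semidirect product $\Op\rtimes G$ of \cite{SW}, whose $n$th term is $\Op_n\times G^n$. We give its single colour the group $G$. The group $G\times(G\wr\Sigma_n)$ acts on $\Op_n$ through $G\times\Sigma_n$, and on $G^n$ by left translation, right translation and permutation.
\end{ex}

\begin{ex}[Operads as algebras]\label{ex:opop}
One-coloured operads are the algebras over an operad in sets with colours $n\geq0$ \cite[Section 1.5]{BM07}. Its unary operations of colour $n$ form the group $\Sigma_n$, and we take this as $G_n$.
\end{ex}

\section{\texorpdfstring{$G$}{G}-orthogonal spaces and spectra}\label{sec:G}

The first proposition applies to arbitrary $Z$, and this is why we need no hypotheses on our operads. Barrero uses \ref{G2} in a similar way for finite groups acting on orthogonal spaces \cite[Section 3]{Bar23a}.

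\begin{prop}\label{prop:orbits}
Let $Z$ be a $(G\times N)$-object, $V$ a faithful $N$-representation and $T$ an $N$-space. Put $Y=Z\otimes F_V\times T$. For every $\beta\colon K\to G$ there is an equivalence, natural in $Z$,
\[\coprod_{[\alpha\colon K\to N]}(\Phi^{\beta,\alpha}Y)_{hC(\alpha)}\longrightarrow\Phi^\beta(Y/N).\]
\end{prop}

\begin{proof}
Let $E$ be a universal $(K\times N)$-CW-complex for the family of subgroups that meet $1\times N$ trivially. Fix a $K$-representation $U$. In the unstable case $Y(U)$ is a bundle over $\LL(V,U)$ whose fibre over $\psi$ is $Z(\psi(V)^\perp)\times T$. In the stable case $Y(U)$ is obtained from the same bundle by collapsing the subbundle with fibre $\ast\times T$.

The compact $(K\times N)$-manifold $\LL(V,U)$ is $N$-free, and it is an equivariant CW-complex by \cite{Ill}. So there is an equivariant map $e\colon\LL(V,U)\to E$, and an equivariant homotopy $h_t\colon\LL(V,U)\times E\to E$ from $(\psi,x)\mapsto e(\psi)$ to $(\psi,x)\mapsto x$. For $y$ in the fibre over $\psi$, consider the formulas
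\[y\mapsto(y,e(\psi)),\qquad(y,x)\mapsto(y,h_t(\psi,x)).\]
They respect the collapsed subbundle, and they show that the projection $(Y\times E)(U)\to Y(U)$ is a $(K\times N)$-homotopy equivalence. Hence $(Y\times E)/N\to Y/N$ is a $K$-homotopy equivalence at every $U$, and it induces an equivalence on $\Phi^\beta$.

Since $E$ is $N$-free, \ref{G2} gives a homeomorphism, natural in $U$,
\[\big((Y\times E)(U)/N\big)^K\cong\coprod_{[\alpha]}\big(Y(U)^{\beta,\alpha}\times E^\alpha\big)/C(\alpha).\]
In the stable case we obtain this by applying \ref{G2} to the cartesian product of $Y(U)$ and $E$ and to its closed subspace $\{\ast\}\times E$, and then taking the quotient. Finally, $E^\alpha$ is a model for $EC(\alpha)$. Passing to telescopes proves the claim.
\end{proof}

\begin{constr}[Gauge groups]
Let $\cc=(c_a)_{a\in A}$ be a profile. A homomorphism $\phi\colon K\to\Aut(\cc)$ makes $K$ act on $B(\cc)$ and on $A$. The \emph{gauge group} is
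\[D(\phi)=\{\,\delta\colon A\to K\mid\delta(ka)=k\delta(a)k^{-1}\text{ for all }k,a\,\},\]
with pointwise multiplication. Evaluation at orbit representatives identifies it with a product of centralizers $C_K(K_a)$ of stabilizers. For $\delta\in D(\phi)$ and $x\in B(\cc)$ in the fibre over $a$, put
\[\theta_\phi(\delta)(x)=\delta(a)^{-1}x.\]
\end{constr}

\begin{lemm}\label{lem:theta}
This defines a homomorphism $\theta_\phi\colon D(\phi)\to C(\phi)$ with central kernel and normal image.
\end{lemm}

\begin{proof}
The map $\theta_\phi(\delta)$ commutes with right translations. It commutes with $K$ because $\delta(ka)^{-1}kx=k\delta(a)^{-1}x$. It follows that
\[\theta_\phi(\delta)\theta_\phi(\delta')x=\delta'(a)^{-1}\theta_\phi(\delta)x=\delta'(a)^{-1}\delta(a)^{-1}x=\theta_\phi(\delta\delta')x.\]
If $\delta$ is in the kernel, then $\delta(a)\in K_a$, so $\delta(a)$ commutes with every $\delta'(a)\in C_K(K_a)$. If $u\in C(\phi)$ covers the permutation $\bar u$ of $A$, then $u\theta_\phi(\delta)u^{-1}=\theta_\phi(\delta\circ\bar u^{-1})$.
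\end{proof}

\begin{defi}[Gauge equivalence]\label{def:gaugeeq}
A morphism $f$ of $(G\times\Aut(\cc))$-objects is a \emph{gauge equivalence} if $(\Phi^{\beta,\phi}f)_{hD(\phi)}$ is an equivalence for every group $K$ and every $(\beta,\phi)\colon K\to G\times\Aut(\cc)$. Here $D(\phi)$ acts through $\theta_\phi$.
\end{defi}

Every $(G\times\Aut(\cc))$-global equivalence is a gauge equivalence. In the unstable case the converse holds, since homotopy orbits reflect equivalences. For spectra we have the following substitute.

\begin{lemm}\label{lem:central}
Let $\theta\colon D\to C$ be a homomorphism with central kernel and normal image, and let $M$ be a spectrum with a $C$-action. If $M_{hD}\simeq\ast$, then $M_{hC}\simeq\ast$.
\end{lemm}

\begin{proof}
Let $D_0$ be the kernel and $\bar D$ the image. Since $M_{hC}\simeq(M_{h\bar D})_{h(C/\bar D)}$, it suffices to show that $M_{h\bar D}\simeq\ast$. The space $B\bar D$ is the homotopy colimit of the homotopy \v Cech nerve of $BD\to B\bar D$. The $p$th term of this nerve is $BD^{(p)}$, where $D^{(p)}$ is the fibre product of $p+1$ copies of $D$ over $\bar D$. Homotopy orbits are homotopy colimits over classifying spaces, so $M_{h\bar D}$ is the homotopy colimit of the spectra $M_{hD^{(p)}}$.

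As $D_0$ is central, $(d,z_1,\dots,z_p)\mapsto(d,dz_1,\dots,dz_p)$ is an isomorphism $D\times D_0^p\cong D^{(p)}$. The factor $D_0^p$ acts trivially on $M$. Therefore $M_{hD^{(p)}}\simeq M_{hD}\wedge(BD_0^p)_+\simeq\ast$.
\end{proof}

We now describe the orbit constructions that appear in free algebras.

\begin{defi}\label{def:test}
A \emph{test datum} for $\cc=(c_a)_{a\in A}$ consists of a partition $A=\coprod_sA_s$ such that $\cc$ has a constant value $c_s$ on $A_s$, and for each $s$ a homomorphism $\gamma_s\colon H_s\to G_{c_s}$, a faithful $H_s$-representation $V_s\neq0$, and a space $T_s$ that is a point or some $\partial D^l$. We put
\[N=\prod_sH_s\wr\Sigma_{A_s},\qquad V=\bigoplus_sV_s^{A_s},\qquad T=\prod_sT_s^{A_s},\]
and let $\pi\colon N\to\Aut(\cc)$ be the homomorphism induced by the $\gamma_s$.
\end{defi}

The $N$-representation $V$ is faithful because the $V_s$ are faithful and non-zero. Regard the indices $s$ as colours with groups $H_s$. The partition then becomes a profile $\mathbf s$ with $N=\Aut(\mathbf s)$. For $\alpha\colon K\to N$ we have $D(\alpha)=D(\pi\alpha)$ and $\pi\theta_\alpha=\theta_{\pi\alpha}$.

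\begin{lemm}\label{lem:lift}
\leavevmode
\begin{enumerate}[i)]
\item For every test datum and every $\alpha\colon K\to N$, the group $D(\alpha)$ acts trivially on $V^\alpha$ and $T^\alpha$.
\item For every $\phi\colon K\to\Aut(\cc)$ there are a test datum with $T=\ast$ and a homomorphism $\alpha\colon K\to N$ such that $\pi\alpha$ is conjugate to $\phi$ and $\theta_\alpha\colon D(\alpha)\to C(\alpha)$ is an isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
i) An element of $V$ is a function $v$ on $B(\mathbf s)$ that takes values in $V_s$ over $A_s$ and satisfies $v(xh)=h^{-1}v(x)$. The group $N$ acts by precomposition with the inverse. The element $v$ is $K$-fixed exactly when it is constant on $K$-orbits, and $\theta_\alpha(\delta)$ preserves every $K$-orbit. The same argument applies to $T$, with trivial actions on the $T_s$.

ii) Let the $A_s$ be the $K$-orbits of $A$. Choose $a_s\in A_s$ with stabilizer $H_s$, and a point $x_s\in B(\cc)$ over $a_s$. Define $\gamma_s$ by $hx_s=x_s\gamma_s(h)$, and choose any faithful $V_s\neq0$. For $a\in A_s$ choose $k_a\in K$ with $k_aa_s=a$. Then $(a,h)\mapsto k_ah$ identifies $B(\mathbf s)$ with $\coprod_sK$, and we let $\alpha$ be the action by left translations. The automorphism of $B(\cc)$ that sends $(a,1)$ to $k_ax_s$ conjugates $\pi\alpha$ to $\phi$.

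An element of $C(\alpha)$ preserves each copy of $K$, and there it commutes with left translations by $K$ and right translations by $H_s$. So it is right translation by a unique element of $C_K(H_s)$. Since $\theta_\alpha(\delta)$ is right translation by $\delta(a_s)^{-1}$, the map $\theta_\alpha$ is bijective.
\end{proof}

\begin{thm}\label{thm:criterion}
A morphism $f$ of $(G\times\Aut(\cc))$-objects is a gauge equivalence if and only if $f\otimes_N(F_V\times T)$ is a $G$-global equivalence for every test datum.
\end{thm}

\begin{proof}
In the unstable case, \ref{G3} gives a natural equivalence $\Phi^{\beta,\alpha}(Z\boxtimes F_V\times T)\to\Phi^{\beta,\pi\alpha}Z\times T^\alpha$. By Proposition~\ref{prop:orbits}, the morphism $f\boxtimes_N(F_V\times T)$ is therefore a $G$-global equivalence exactly when $\Phi^{\beta,\pi\alpha}f\times T^\alpha$ is an equivalence for all $\beta$ and $\alpha$. Lemma~\ref{lem:lift} ii) finishes the proof in this case.

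In the stable case let $Z$ be the mapping cone of $f$. All the functors involved commute with mapping cones. Put $Y=Z\wedge F_V\wedge T_+$. By Proposition~\ref{prop:orbits}, the morphism $f\wedge_N(F_V\wedge T_+)$ is a $G$-global equivalence exactly when
\begin{equation}\label{eq:vanish}
(\Phi^{\beta,\alpha}Y)_{hC(\alpha)}\simeq\ast\qquad\text{for all }(\beta,\alpha)\colon K\to G\times N.
\end{equation}
By \ref{G2} and \ref{G3} there is a $C(\alpha)$-equivariant map $\Phi^{\beta,\alpha}Y\wedge S^{V^\alpha}\to\Phi^{\beta,\pi\alpha}Z\wedge T^\alpha_+$ that is an equivalence. Lemma~\ref{lem:lift} i) then gives
\begin{equation}\label{eq:compare}
(\Phi^{\beta,\alpha}Y)_{hD(\alpha)}\wedge S^{V^\alpha}\simeq(\Phi^{\beta,\pi\alpha}Z)_{hD(\pi\alpha)}\wedge T^\alpha_+.
\end{equation}
If $f$ is a gauge equivalence, the right-hand side is trivial, because $T^\alpha$ is a finite CW-complex. Then \eqref{eq:vanish} follows from Lemmas~\ref{lem:theta} and~\ref{lem:central}.

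Conversely, suppose that \eqref{eq:vanish} holds for all test data. Given $(\beta,\phi)$, choose the test datum and $\alpha$ of Lemma~\ref{lem:lift} ii). Then $D(\alpha)\cong C(\alpha)$ and $T^\alpha=\ast$, so \eqref{eq:vanish} and \eqref{eq:compare} show that $(\Phi^{\beta,\phi}Z)_{hD(\phi)}\simeq\ast$.
\end{proof}

\section{Main results for operads in \texorpdfstring{$\Spc$ and $\Spt$}{Spc and Sp}}\label{sec:main}

\subsection{The model structure on \texorpdfstring{$\Alg(\Op)$}{Alg(O)}}

Fix an operad with symmetry groups $\Op$, and abbreviate $F=F_\Op$. For an algebra $A$ and $X\in\VV$, let $A[X]$ be the coproduct of the algebras $A$ and $FX$. It is the reflexive coequalizer
\begin{equation}\label{eq:coeq}
F(FA\amalg X)\rightrightarrows F(A\amalg X)\longrightarrow A[X],
\end{equation}
where we suppress forgetful functors. If $X=\coprod_sX_s$, both parallel arrows preserve the number of tensor factors coming from each $X_s$. So in $\VV$ the object $A[X]$ is the coproduct of its homogeneous parts for these degrees. The part of degree zero in $X_s$ is obtained by omitting $X_s$.

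We analyse cell attachments with a bar construction, following \cite[Section VII.3]{EKMM}.

\begin{lemm}\label{lem:bar}
Let $A$ be an algebra, let $u\colon X\to A$ and $X\to L$ be morphisms of $\VV$, and let $M$ be the mapping cylinder of the latter. The pushout $A'$ of $A\leftarrow FX\to FM$ is naturally isomorphic to the realization in $\VV$ of the two-sided bar construction
\[B_p=A[X^{\amalg p}\amalg L].\]
Let $N_p\subset B_p$ be the summand of positive degree in each of the $p$ copies of $X$. The $p$-skeleton arises from the $(p-1)$-skeleton by attaching $N_p\times\Delta^p$ along $N_p\times\partial\Delta^p$. In particular, $A\to A'$ is an $h$-cofibration.
\end{lemm}

\begin{proof}
For a morphism $X\to Y$ in $\VV$, the realization of $[p]\mapsto Y\amalg X^{\amalg p}\amalg L$ is $Y\cup_XM$. Taking $Y=X$ gives a morphism $M\to|B_\bullet|$. The monad commutes with realization, so $|B_\bullet|$ is an algebra under $A$, and we obtain a natural algebra morphism $A'\to|B_\bullet|$. If $A=FY$ and $u$ factors through $Y$, this is an isomorphism, both sides being $F(Y\cup_XM)$.

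In general $A$ is the reflexive coequalizer of $FFA\rightrightarrows FA$. This is a diagram of algebras under $FX$, by means of the maps $X\to A\to FA$ and $X\to A$ into the respective generators. Both $A'$ and $|B_\bullet|$ commute with such coequalizers, which proves the first claim.

The object $B_p$ is the coproduct, over subsets $S\subset\{1,\dots,p\}$, of the parts that have positive degree in exactly the copies of $X$ indexed by $S$. A degeneracy operator identifies the part for $S$ with $N_{|S|}$. So $B_\bullet$ is a split simplicial object, and its skeleta are as described. Finally, $A$ is a summand of $B_0$.
\end{proof}

\begin{constr}
For a colour $c$, a homomorphism $\gamma\colon H\to G_c$ and a faithful $H$-representation $V\neq0$, let
\[L_{\gamma,V}=(F_V\times G_c)/H,\]
regarded as an object of $\VV$ concentrated in colour $c$. It represents $X\mapsto X_c(V)^\gamma$. Let $\Is$ be the set of all $L_{\gamma,V}\times i_l$, with one representative for each isomorphism class.

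For an $H$-representation $W$, the functor $X\mapsto(\Omega^WX_c(V\oplus W))^\gamma$ is represented by an object $L_{\gamma,V,W}$. This is $L_{\gamma,V\oplus W}$ in the unstable case and $(F_{V\oplus W}\wedge S^W\wedge G_{c+})/H$ in the stable case. It is a finite $\Is$-cell complex, since $S^W$ is a finite $H$-CW-complex. The horizontal maps in Definition~\ref{def:fib} are represented by a morphism $L_{\gamma,V,W}\to L_{\gamma,V}$. Let $\iota_{\gamma,V,W}$ be the inclusion of its source into its mapping cylinder. Let $\Js$ consist of the morphisms $L_{\gamma,V}\times j_l$ and the pushout products $\iota_{\gamma,V,W}\mathbin\square i_l$.

The members of $\Js$ are $\Is$-cofibrations. Lifting against the $L_{\gamma,V}\times j_l$ expresses the Serre fibration condition of Definition~\ref{def:fib}. Given that condition, lifting against the remaining members of $\Js$ says that the squares are homotopy cartesian; compare \cite[Proposition 1.2.16]{Sch18}.
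\end{constr}

\begin{thm}[Theorem~\ref{thm:I}]\label{thm:model}
The colourwise $G_c$-global equivalences and the colourwise positive $G_c$-global fibrations are the weak equivalences and fibrations of a model structure on $\Alg(\Op)$, cofibrantly generated by $F\Is$ and $F\Js$. Every cofibration is an $h$-cofibration in $\VV$.
\end{thm}

\begin{proof}
We verify the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hov}. The weak equivalences are closed under retracts and homotopy, and they satisfy 2-out-of-6.

The disk $D^l$ is the mapping cylinder of $\partial D^l\to\ast$. So by Lemma~\ref{lem:bar}, relative $F\Is$-cell complexes are $h$-cofibrations, and hence levelwise closed embeddings. The sources of $\Is$ and $\Js$ are finite colimits of objects $L_{\gamma,V}\times T$ with $T$ compact. They are therefore small with respect to levelwise closed embeddings, by \ref{G2} and \cite[Proposition 2.4.2]{Hov}. The small object argument thus applies to $F\Is$, and all $F\Is$-cofibrations are $h$-cofibrations. Relative $F\Js$-cell complexes are $F\Is$-cofibrations, so the small object argument applies to $F\Js$ as well.

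The $F\Js$-injective morphisms are the fibrations. By Lemma~\ref{lem:acyclic}, the $F\Is$-injective morphisms are the fibrations that are weak equivalences.

It remains to show that a morphism $j\colon A\to B$ with the left lifting property for fibrations is a weak equivalence. We use Quillen's path object argument, as in \cite{BM03,Kro}. The monoidal transformation $q\colon\mathrm{id}\to Q$ of Proposition~\ref{prop:Q} lifts to algebras: $QA$ is an algebra over $Q\Op$, and hence over $\Op$. Since $QA$ is fibrant, there is $r\colon B\to QA$ with $rj=q_A$. Since $QB$ is fibrant, evaluation at the two endpoints is a fibration from $(QB)^{[0,1]}$ to the product of two copies of $QB$. Lifting $j$ against it gives a homotopy from $Qj\circ r$ to $q_B$. So $rj$ and $Qj\circ r$ are weak equivalences, and then so is $j$, by 2-out-of-6.
\end{proof}

\subsection{Characterizing the Quillen equivalences}

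Let $g\colon\Op\to\Pop$ be a morphism of operads with symmetry groups. The restriction functor is given by $(g^*B)_c=g_c^*B_{gc}$. It preserves fibrations and all weak equivalences, so together with its left adjoint $g_!$ it forms a Quillen adjunction. Write $\eta$ for the unit.

\begin{prop}\label{prop:unit}
The morphism $\eta_A$ is a weak equivalence for every cofibrant $\Op$-algebra $A$ if and only if every $g_{\cc;d}$ is a gauge equivalence.
\end{prop}

\begin{proof}
Call $X\in\VV$ a \emph{test object} if $X=\coprod_sL_{\gamma_s,V_s}\times T_s$, where $\gamma_s\colon H_s\to G_{c_s}$ and each $T_s$ is a point or some $\partial D^l$. Then $F_\Op X$ is cofibrant, and $g_!F_\Op X$ is the free $\Pop$-algebra on $\coprod_sL_{g_{c_s}\gamma_s,V_s}\times T_s$. Decompose both algebras by degree. A finitely supported family of degrees $(n_s)$ determines a profile $\cc$ and a test datum with $|A_s|=n_s$. The corresponding summand of $\eta_{F_\Op X}$ in colour $d$ is
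\[g_{\cc;d}\otimes_N(F_V\times T).\]
Every test datum occurs in this way. By \ref{G1} and Theorem~\ref{thm:criterion}, all $g_{\cc;d}$ are gauge equivalences if and only if $\eta_{F_\Op X}$ is a weak equivalence for all test objects $X$. This proves necessity.

For sufficiency, call an algebra $A$ \emph{good} if $\eta_{A[X]}$ is a weak equivalence for every test object $X$. We have just seen that the initial algebra is good. Suppose that $A$ is good and that $A'$ is obtained by attaching a cell $F(L\times i_l)$, with $L=L_{\gamma,V}$. Then $A'[X]$ is obtained by attaching this cell to $A[X]$. The functor $g_!$ takes this attachment and its bar construction to a cell attachment of $\Pop$-algebras and its bar construction. By Lemma~\ref{lem:bar}, $\eta_{A'[X]}$ is the realization of the units of the algebras
\[A\big[X\amalg(L\times\partial D^l)^{\amalg p}\amalg L\big].\]
These units are weak equivalences because $A$ is good. They preserve degrees, so they restrict to weak equivalences on the summands $N_p$. Induction over the skeleta, using \ref{G1}, shows that $A'$ is good.

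The functor $g^*g_!$ preserves filtered colimits, and cofibrations of algebras are $h$-cofibrations. So \ref{G1} also shows that goodness passes to the limit stages of a cell complex. Hence all cell algebras are good, and so are their retracts. Taking the empty test object finishes the proof.
\end{proof}

Let $\Pop_1$ be the suboperad of unary operations of $\Pop$. We call its algebras \emph{modules}.

\begin{defi}
The morphism $g$ is \emph{dense} if a morphism $f$ of $\Pop_1$-modules is a weak equivalence whenever $g^*f$ is one.
\end{defi}

This holds, for example, if every colour of $\Pop$ is of the form $gc$ with $g_c$ an isomorphism.

\begin{thm}[Theorem~\ref{thm:II}]\label{thm:quillen}
The adjunction $(g_!,g^*)$ is a Quillen equivalence if and only if every $g_{\cc;d}$ is a gauge equivalence and $g$ is dense.
\end{thm}

\begin{proof}
The functor $g^*$ preserves all weak equivalences. So the adjunction is a Quillen equivalence exactly when $\eta$ is a weak equivalence on cofibrant algebras and $g^*$ reflects weak equivalences \cite[Corollary 1.3.16]{Hov}. By Proposition~\ref{prop:unit} it remains to identify the second condition with density. Density implies it, since algebras have underlying modules.

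For the converse, let $M$ be a module and put
\[M^\sharp_d=\Pop(\emptyset;d)\amalg M_d\amalg\ast,\]
where $\ast$ is the terminal object. Give the three summands the weights $0$, $1$ and $\infty$, with $1+1=\infty$. On inputs of total weight $0$, let $\Pop$ act by operadic composition. On inputs of total weight $1$, compose with the nullary inputs and apply the resulting unary operation to $M$. Send inputs of total weight $\infty$ to the summand $\ast$. The algebra axioms follow from the operad and module axioms in weights $0$ and $1$, and they are automatic in weight $\infty$.

By \ref{G1}, a module morphism $f$ is a weak equivalence exactly when $f^\sharp$ is, and the same holds after applying $g^*$. So if $g^*$ reflects weak equivalences of algebras, then $g$ is dense.
\end{proof}

For plain operads, density involves no equivariant information. In the unstable case let $\pi_0\Pop$ be the category whose objects are the colours and whose morphism sets are $\colim_m\pi_0(\Pop(d;d')(\RR^m))$. The condition in part i) below is the one that appears in \cite{CG}, where it is traced to Dwyer and Kan.

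\begin{prop}\label{prop:dense}
Let $g\colon\Op\to\Pop$ be a morphism of plain operads.
\begin{enumerate}[i)]
\item In $\Spc$, it is dense if and only if every object of $\pi_0\Pop$ is a retract of some $gc$.
\item In $\Spt$, it is dense if and only if the modules $\Pop(gc;-)$ generate non-equivariantly. This means that a module $M$ with $M_{gc}\simeq\ast$ for all $c$ has $M_d\simeq\ast$ for all $d$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Suppose that $d$ is a retract of $gc$. Choose $u\in\Pop(d;gc)(U)$ and $r\in\Pop(gc;d)(U')$ such that $ru$ is in the path component of the identity in $\Pop(d;d)(U'\oplus U)$. Let $K$ act trivially on $U$ and $U'$. For a module $M$, acting by $u$ and $r$ gives natural maps
\[\tel_iM_d(U_i)^K\to\tel_iM_{gc}(U\oplus U_i)^K\to\tel_iM_d(U'\oplus U\oplus U_i)^K.\]
Their composite is an equivalence by Lemma~\ref{lem:cofinal}. So for a module morphism $f$, the map $\Phi^Kf_d$ is a retract of $\Phi^Kf_{gc}$ in the homotopy category. This proves sufficiency.

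Suppose that $d$ is not a retract of any $gc$. Let $M=\Pop(d;-)$, and let $M'\subset M$ consist of the points whose class in $\pi_0\Pop$ has no left inverse. This is a submodule, since $x$ has a left inverse whenever $px$ has one. The inclusion is an isomorphism at every $gc$, but it misses the component of the identity at $d$. So $g$ is not dense.

ii) By passing to mapping cones, density says that a module which is globally trivial at all $gc$ is globally trivial. For any module $M$ and group $K$, the spectra $\Phi^KM_d$ form a module through the maps
\[\Pop(d;d')(W')\wedge M_d(W\oplus U_i)^K\to M_{d'}(W'\oplus W\oplus U_i)^K.\]
Applying the non-equivariant condition to these modules proves sufficiency.

Conversely, let $g$ be dense and suppose that all $M_{gc}\simeq\ast$. With $Q$ as in Proposition~\ref{prop:Q}, the spaces $(QM_{gc})(V)$ are weakly contractible for $V\neq0$. Form Schwede's global Borel construction \cite[Section 4.5]{Sch18},
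\[M'_d(V)=\Map(\LL(V,\RR^\infty),(QM_d)(V)).\]
Restriction of embeddings along $V\subset W\oplus V$ makes $M'$ a module. If $V\neq0$ is a faithful $K$-representation, then $\LL(V,\RR^\infty)$ is a free $K$-CW-complex, so $M'_{gc}(V)^K$ is weakly contractible. Hence all $M'_{gc}$ are globally trivial, and by density so are all $M'_d$. As $\LL(V,\RR^\infty)$ is contractible, we conclude that $M_d\simeq QM_d\simeq M'_d\simeq\ast$.
\end{proof}

\section{Gauge equivalences and rectification}\label{sec:app}

We first prove Theorem~\ref{thm:III}.

\begin{prop}\label{prop:low}
For $n\leq3$, a gauge equivalence of $\Sigma_n$-spectra is a $\Sigma_n$-global equivalence.
\end{prop}

\begin{proof}
Let $Z$ be the mapping cone and fix $\phi\colon K\to\Sigma_n$. Put $M=\Phi^\phi Z$ and $D=D(\phi)$. We show that $M_{hD}\simeq M\wedge BD_+$. This has $M$ as a retract, so the result follows.

There is nothing to show if $\theta_\phi$ is trivial. Otherwise there are $\delta_0$ and $a$ with $\delta_0(a)\notin H=K_a$. The orbit of $a$ has two or three elements, and any other point is fixed. As $H$ has prime index, $H$ and $\delta_0(a)$ generate $K$, so $\delta_0(a)$ is central. Every element of $C_K(H)$ then commutes with these generators, and is central too. Thus $z(\delta)=\delta(a)$ is a homomorphism from $D$ to the centre of $K$, and $\theta_\phi(\delta)=\phi(z(\delta))^{-1}$.

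On the fixed points $Z(W\oplus U_i)^\phi$, the action of $\phi(z(\delta))^{-1}$ on $Z$ agrees with the action of $z(\delta)$ on $U_i$. Define $M'(W)=\tel_iZ(W\oplus U_i\oplus U_i)^\phi$, and let $D$ act through $z$ on the first copy of $U_i$ only. The inclusions of the two copies give maps $M\to M'$, which are equivalences by Lemma~\ref{lem:cofinal}. The first is equivariant for the given action on $M$, and the second for the trivial action.
\end{proof}

For the counterexample we use the global $K$-theory spectrum $\KU$ of Joachim \cite[Section 6.4]{Sch18}, which represents equivariant complex $K$-theory for every group $K$. By the Thom isomorphism, $\pi_*\Phi^K\KU$ is obtained from $R(K)[u^{\pm1}]$ by inverting the Euler classes of all complex representations $W$ with $W^K=0$. We need three standard consequences.

\begin{itemize}
\item If $K$ surjects onto a group of order two, then $2$ is invertible in $\pi_*\Phi^K\KU$. Indeed, the Euler class $e$ of the resulting sign character satisfies $e^2=2e$.
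\item If $K$ has order two, then $\pi_0\Phi^K\KU\cong\mathbb Z[1/2]$.
\item If $K$ is not abelian, then $\Phi^K\KU\simeq\ast$. Indeed, every prime ideal of $R(K)$ is pulled back from a topologically cyclic subgroup $S$ \cite[Section 3]{Seg}. Since $S\neq K$, there is $W$ with $W^K=0$ and $W^S\neq0$. Its Euler class restricts to zero on $S$, and so lies in the prime ideal.
\end{itemize}

\begin{prop}\label{prop:high}
For every $n\geq4$ there is a $\Sigma_n$-spectrum $Z$ such that $\ast\to Z$ is a gauge equivalence but not a $\Sigma_n$-global equivalence. Let $\Op$ be the operad with $\Op_1=\mathbb S$, $\Op_n=Z$ and all other terms trivial. Then the morphism from the initial operad to $\Op$ induces a Quillen equivalence between $\Spt$ and $\Alg(\Op)$.
\end{prop}

\begin{proof}
Let $\Lambda=\langle(12),(34)\rangle$ and $\Lambda_0=\langle(12)(34)\rangle$. Let $\epsilon$ and $\tau$ be the one-dimensional $\Lambda$-representations with kernels $\Lambda_0$ and $\langle(34)\rangle$. Writing $S(\infty\epsilon)$ for the unit sphere, put
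\[Y_0=S^\epsilon\wedge S(\infty\epsilon)_+\wedge S^{\infty\tau},\qquad Y=(\Sigma_n)_+\wedge_\Lambda Y_0,\qquad Z=\KU\wedge Y.\]
For $H\leq\Lambda$, the space $Y_0^H$ is a point if $H\not\leq\Lambda_0$, and it is contractible if $H$ is trivial. The projection $Y_0^{\Lambda_0}\to S^\epsilon$ is $\Lambda$-equivariant and is a non-equivariant homotopy equivalence. So for $H\leq\Sigma_n$, the space $Y^H$ is contractible unless $H$ is conjugate to $\Lambda_0$.

The space $Y^{\Lambda_0}$ is a wedge of homotopy circles, indexed by the cosets $\sigma\Lambda$ with $\sigma$ centralizing $(12)(34)$. Each such $\sigma$ conjugates $(12)$ to $(12)$ or $(34)$. Therefore $(12)$ preserves each wedge summand and acts on it with degree $-1$.

For $\phi\colon K\to\Sigma_n$ we have
\[M:=\Phi^\phi Z\cong\Phi^K\KU\wedge Y^{\phi(K)}.\]
This is non-trivial when $\phi$ is the inclusion of $\Lambda_0$, so $Z$ is not $\Sigma_n$-globally trivial.

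To show that $M_{hD(\phi)}\simeq\ast$ for every $\phi$, we may assume that $K$ is abelian and, after conjugation, that $\phi(K)=\Lambda_0$. In all other cases $M$ itself is trivial. Now $D(\phi)\cong K^{n-2}$ is abelian and $2$ is invertible on $\pi_*M$. Choose $k\in K$ with $\phi(k)\neq1$, and let $\delta\in D(\phi)$ take the value $k$ on $\{1,2\}$ and $1$ elsewhere. Then $\theta_\phi(\delta)=(12)$, which acts on $\pi_*M$ as $-1$. A central element acts as the identity on the homology with local coefficients $H_*(BD(\phi);\pi_*M)$. This homology is therefore annihilated by $2$, and so it vanishes. The homotopy orbit spectral sequence gives $M_{hD(\phi)}\simeq\ast$.

The only non-trivial compositions in $\Op$ are those with the unit, since $\Op_0=\Op_{2n-1}=\ast$. So $\Op$ is an operad, and Theorem~\ref{thm:quillen} applies.
\end{proof}

We turn to the applications. By Example~\ref{ex:semi} and Theorem~\ref{thm:model}, the algebras over any operad in $G$-objects have a model structure with the $G$-global equivalences as weak equivalences. We refer to them as \emph{$G$-global algebras}.

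\begin{coro}\label{cor:G}
\leavevmode
\begin{enumerate}[i)]
\item A morphism $g$ of one-coloured operads in $G$-objects induces a Quillen equivalence on $G$-global algebras if every $g_n$ is a $(G\times\Sigma_n)$-global equivalence. In $\Spc$ this condition is also necessary.
\item Let $g$ be a morphism of one-coloured operads in $\Spt$, with trivial group actions. It induces a Quillen equivalence on $G$-global algebras for all $G$ if and only if every $g_n$ is a $\Sigma_n$-global equivalence. It suffices to let $G$ range over the symmetric groups.
\end{enumerate}
\end{coro}

\begin{proof}
For $(\beta,\phi)\colon K\to G\times(G\wr\Sigma_n)$, let $\bar\phi$ be the projection of $\phi$ to $\Sigma_n$. Then
\[\Phi^{\beta,\phi}(g_n\times G^n)\cong\Phi^{\beta,\bar\phi}(g_n)\times(G^n)^{\beta,\phi}.\]
The last factor is a closed manifold, and it contains the identity element if $\phi=(\beta,\dots,\beta;\bar\phi)$. Theorem~\ref{thm:quillen} now gives i), and also sufficiency in ii).

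For necessity in ii), let $Z$ be the mapping cone of $g_n$ and fix $\beta\colon K\to\Sigma_n$. Take $G=\Sigma_n$ and $\phi=(\beta,\dots,\beta;\beta)$. An element $\delta\in D(\phi)$ fixes the identity in the finite set $(G^n)^{\beta,\phi}$ exactly when $\beta\circ\delta$ is trivial, and then $\theta_\phi(\delta)=1$. Let $D_0$ be this stabilizer. The spectrum $(\Phi^\beta Z\wedge(G^n)^{\beta,\phi}_+)_{hD(\phi)}$ is trivial by Theorem~\ref{thm:quillen}, and it has $\Phi^\beta Z\wedge(BD_0)_+$ as a wedge summand. So $\Phi^\beta Z\simeq\ast$.
\end{proof}

\begin{coro}
The category of one-coloured operads in $\Spc$ or in $\Spt$ has a cofibrantly generated model structure whose weak equivalences and fibrations are the aritywise $\Sigma_n$-global equivalences and positive $\Sigma_n$-global fibrations. In $\Spc$ its weak equivalences are exactly the morphisms that induce Quillen equivalences on algebras. In $\Spt$ they are exactly those that do so on $G$-global algebras for all $G$.
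\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:model} to Example~\ref{ex:opop}, and use Corollary~\ref{cor:G}.
\end{proof}

An operad $\Op$ in $\Spc$ is a \emph{global $E_\infty$-operad} if every $\Op_n\to\ast$ is a $\Sigma_n$-global equivalence. The global little disks and Steiner operads are examples \cite[Section 5]{Bar23a}.

\begin{coro}
For every global $E_\infty$-operad $\Op$, the algebras over $\Sigma^\infty_+\Op$ are Quillen equivalent to ultra-commutative ring spectra.
\end{coro}

\begin{proof}
The symmetric monoidal functor $\Sigma^\infty_+$ is given by $(\Sigma^\infty_+Y)(V)=S^V\wedge Y(V)_+$. So the homotopy groups of $\Phi^\phi\Sigma^\infty_+Y$ are the stable homotopy groups of $(\Phi^\phi Y)_+$. Hence every $\Sigma^\infty_+\Op_n\to\mathbb S$ is a $\Sigma_n$-global equivalence, and Theorem~\ref{thm:quillen} applies.
\end{proof}

\appendix
\section{More about \texorpdfstring{$G$}{G}-global fibrations}\label{app}

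For $X\in\cat$ and an inner product space $V$, the spaces
\[X_V(U)=\Omega^UX(V\oplus U)\]
form an orthogonal space in the variable $U$. In the stable case an embedding $U\to U'$ acts by smashing with the sphere of the orthogonal complement and applying the structure map. For a $G$-object $X$, a homomorphism $\gamma\colon H\to G$ and an $H$-representation $V$, put
\[X\langle V\rangle^\gamma=\tel_iX_V(U_i)^\gamma,\]
where $(U_i)$ is exhaustive.

\begin{lemm}\label{lem:detect}
A morphism $f$ is a $G$-global equivalence if and only if $f\langle V\rangle^\gamma$ is an equivalence for all $\gamma$ and $V$.
\end{lemm}

\begin{proof}
In the unstable case this holds because $(V\oplus U_i)$ is exhaustive. In the stable case $\pi_k(X\langle V\rangle^\gamma)=\pi_k^H(\sh^V\gamma^*X)$ for $k\geq0$, where $\sh^VX=X(V\oplus-)$. The base point suffices to detect equivalences: $U_i$ eventually contains a trivial summand, so $f\langle V\rangle^\gamma$ is equivalent to a loop map. Taking $V=\RR^m$ recovers all equivariant homotopy groups, which gives one implication. For the other, $\sh^V$ preserves $\underline\pi_*$-isomorphisms. Indeed, $S^V\wedge-$ does so, and $S^V\wedge X\to\sh^VX$ is always a $\underline\pi_*$-isomorphism \cite[Sections 3.1 and 3.2]{Sch18}.
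\end{proof}

\begin{lemm}\label{lem:acyclic}
A morphism $f$ is both a positive $G$-global fibration and a $G$-global equivalence if and only if $f(V)^\gamma$ is an acyclic Serre fibration for all $\gamma\colon H\to G$ and all faithful $V\neq0$.
\end{lemm}

\begin{proof}
Assume the second condition, and let $V\oplus W$ be faithful and non-zero. Applying the condition to all subgroups shows that $f(V\oplus W)$ is an equivariant weak equivalence, so $f_V(W)^\gamma$ is an equivalence. Hence the squares of Definition~\ref{def:fib} are homotopy cartesian, and Lemma~\ref{lem:detect} shows that $f$ is a $G$-global equivalence.

Conversely, take $W=U_i$ in Definition~\ref{def:fib} and pass to telescopes. Every homotopy fibre of $f(V)^\gamma$ is then equivalent to a homotopy fibre of $f\langle V\rangle^\gamma$. The latter is weakly contractible by Lemma~\ref{lem:detect}.
\end{proof}

Kro \cite{Kro} constructed a monoidal fibrant replacement for non-equivariant orthogonal spectra by stabilizing with multiples of $V$, and an equivariant version appears in \cite{WY}. Globally we must reach all representations, so we use tensor powers of $V$. This is inspired by the use of the symmetric algebra of $V$ as a universe in \cite{Sch18}.

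\begin{prop}\label{prop:Q}
There are a continuous lax symmetric monoidal functor $Q\colon\cat\to\cat$ and a monoidal transformation $q\colon\mathrm{id}\to Q$ with the following property. For every $G$ and every $G$-object $X$, the morphism $QX\to\ast$ is a positive $G$-global fibration and $q_X$ is a $G$-global equivalence.
\end{prop}

\begin{proof}
For $m\geq0$ consider the continuous endofunctor of $\LL$ given by
\[R_mV=\bigoplus_{j=1}^mV^{\otimes j}\otimes\RR^m.\]
The subspaces $V^{\otimes j}$ and $W^{\otimes j}$ of $(V\oplus W)^{\otimes j}$ are orthogonal. This gives natural isometric embeddings $R_mV\oplus R_mW\to R_m(V\oplus W)$. They are associative, symmetric, unital, and compatible with the inclusions $R_m\subset R_{m+1}$. If $V\neq0$ is a faithful $H$-representation, every irreducible representation occurs in a positive tensor power of $V$ \cite[Section III.4]{BtD}. So $(R_mV)_m$ is exhaustive.

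The spaces $X_V(U)$ form an object of $\cat$ in $V$ and an orthogonal space in $U$, and the two structures commute. Thus
\[(Q_mX)(V)=X_V(R_mV)\]
defines an object of $\cat$, whose structure maps act in both variables. The pairings of $X_V(U)$ and $Y_{V'}(U')$ into $(X\otimes Y)_{V\oplus V'}(U\oplus U')$ are natural in all variables, associative, symmetric and unital. Composing them with the embeddings above makes $Q_m$ lax symmetric monoidal. We obtain a sequence of monoidal transformations $\mathrm{id}=Q_0\to Q_1\to\cdots$.

Let $QX=\tel_mQ_mX$, written as the quotient of $\coprod_mQ_mX\times[m,\infty)$ by the transition maps. Let $q$ be the inclusion of $Q_0X\times\{0\}$. To multiply a point $(x,t)$ of stage $m$ with a point $(y,t')$ of stage $m'$, map $x$ and $y$ to stage $\max(m,m')$, multiply them there, and use the coordinate $\max(t,t')$. This respects the identifications. Since $\max$ is associative and commutative with unit $0$, the functor $Q$ is lax symmetric monoidal and $q$ is monoidal.

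Let $V\neq0$ be faithful. Up to equivalence, the map $(QX)(V)^\gamma\to(\Omega^W(QX)(V\oplus W))^\gamma$ is
\[\tel_mX_V(R_mV)^\gamma\longrightarrow\tel_mX_V\big(W\oplus R_m(V\oplus W)\big)^\gamma.\]
Both sequences are exhaustive, so this is an equivalence by Lemma~\ref{lem:cofinal}. Hence $QX\to\ast$ is a positive $G$-global fibration.

Now let $V$ be arbitrary. Up to equivalence, $q_X\langle V\rangle^\gamma$ is the map
\[\tel_iX_V(U_i)^\gamma\longrightarrow\tel_i\tel_mX_V\big(U_i\oplus R_m(V\oplus U_i)\big)^\gamma.\]
The diagonal $m=i$ is cofinal in the target, and the sequence $U_i\oplus R_i(V\oplus U_i)$ is exhaustive. So this map is an equivalence by Lemma~\ref{lem:cofinal}, and $q_X$ is a $G$-global equivalence by Lemma~\ref{lem:detect}.
\end{proof}

\end{document}
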